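# Strong Normalization for Second-Order Proofs and Refutations via System F

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order $\lambda^{\mathrm{PRK}}$-calculus of Barenbaum and Freund is a confluent calculus of classical proofs and refutations. Its strong normalization was established with a dedicated reducibility model, built from orthogonal pairs of candidates and from least and greatest fixed points. We give a short syntactic proof, by translation into System F without recursive types. The translation simulates reduction up to $\eta$-expansion in the source calculus, and this is enough to transfer termination. The proof covers open terms, all the connectives, and the $\eta$ rule.

## 1 Introduction

A common way to show that a typed calculus terminates is to translate it into one that is known to terminate, so that each reduction step becomes a non-empty reduction. For second-order calculi the natural target is **System F**. This paper applies the method to a calculus that has so far needed a model of its own.

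**The proofs and refutations calculus.** In $\lambda^{\mathrm{PRK}}$ [1, 2], a proposition $A$ gives rise to four types: strong proofs $A^+$, strong refutations $A^-$, weak proofs $A^\oplus$, and weak refutations $A^\ominus$. The central technical result of [2] is that the second-order calculus is **strongly normalizing**. Two obstacles stand in the way of a translation.

The first is **recursion**. The type $A^\oplus$ behaves as $A^\ominus\to A^+$, while $A^\ominus$ behaves as $A^\oplus\to A^-$. For this reason the propositional calculus is translated in [1] into Mendler's extension of System F with recursive types. We observe that these equations need not be solved exactly. Plain System F has a solution in which a function receives an $\eta$-expansion of its argument. An $\eta$-expansion of a non-terminating term is still non-terminating, so the error is harmless.

The second is **type substitution**. A contradiction between $A^+$ and $A^-$ reduces according to the shape of $A$, and this shape may change when a type variable is instantiated. As noted in [2, Section 4], the translation of [1] does not commute with type substitution. We repair this by making each type abstraction also take, as an argument, the function that reduces contradictions at that type.

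**Contributions and structure of this paper.**

- Section 2 recalls the calculus.
- Section 3 defines a **translation into System F** and shows that it preserves typing.
- Section 4 proves **simulation up to $\eta$-expansion** and deduces **strong normalization** (Theorem 8).
- Section 5 compares the argument with earlier work.

No result of [1, 2] is assumed. The only external ingredient is Girard's normalization theorem for System F, whose short textbook proof is reproduced in Appendix A.

## 2 Second-Order Proofs and Refutations

This section recalls the system of [2, Section 2], with lighter notation.

**Syntax of types.** Pure types and types are given by
$$A,B ::= \alpha \mid A\land B\mid A\lor B\mid A\to B\mid A\ltimes B\mid \neg A\mid\forall\alpha.A\mid\exists\alpha.A,\qquad P ::= A^+\mid A^-\mid A^\oplus\mid A^\ominus .$$
Here $\ltimes$ is co-implication. The types $A^\oplus$ and $A^\ominus$ are called *weak*.

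**Terms and typing rules.** Judgments have the form $\Gamma\vdash t:P$. We display only the part of the context that a premise adds to $\Gamma$. A variable has the type declared for it in $\Gamma$. The absurdity rule is
$$\frac{t:A^+\qquad s:A^-}{t\mathbin{\#_A}s:P}.$$
This term is written $t\blacktriangleright\!\!\blacktriangleleft_P s$ in [2]; our subscript shows $A$ instead. Introductions and eliminations are typed as follows.

$$\begin{array}{cc}
\dfrac{x:A^\ominus\vdash t:A^+}{\bigcirc^+x.t:A^\oplus}
&\dfrac{t:A^\oplus\quad s:A^\ominus}{t\bullet^+s:A^+}\\[3ex]
\dfrac{t:A^\oplus\quad s:B^\oplus}{\langle t,s\rangle^+:(A\land B)^+}
&\dfrac{t:(A_1\land A_2)^+}{\pi_i^+t:A_i^\oplus}\\[3ex]
\dfrac{t:A_i^\oplus}{\mathsf{in}_i^+t:(A_1\lor A_2)^+}
&\dfrac{t:(A_1\lor A_2)^+\quad x:A_i^\oplus\vdash s_i:P\ \ (i=1,2)}{\delta^+t\,[x.s_1][x.s_2]:P}\\[3ex]
\dfrac{x:A^\oplus\vdash t:B^\oplus}{\lambda^+x.t:(A\to B)^+}
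&\dfrac{t:(A\to B)^+\quad s:A^\oplus}{t\,@^+s:B^\oplus}\\[3ex]
\dfrac{t:A^\ominus\quad s:B^\oplus}{(t;s)^+:(A\ltimes B)^+}
&\dfrac{t:(A\ltimes B)^+\quad x:A^\ominus,y:B^\oplus\vdash s:P}{\varrho^+t\,[x,y.s]:P}\\[3ex]
\dfrac{t:A^\ominus}{\mathsf N^+t:(\neg A)^+}
&\dfrac{t:(\neg A)^+}{\mathsf M^+t:A^\ominus}\\[3ex]
\dfrac{t:B^\oplus\quad\alpha\notin\mathrm{ftv}(\Gamma)}{\lambda^+\alpha.t:(\forall\alpha.B)^+}
&\dfrac{t:(\forall\alpha.B)^+}{t\,@^+A:B^\oplus\{\alpha:=A\}}\\[3ex]
\dfrac{t:B^\oplus\{\alpha:=A\}}{\langle A,t\rangle^+:(\exists\alpha.B)^+}
&\dfrac{t:(\exists\alpha.B)^+\quad x:B^\oplus\vdash s:P\quad\alpha\notin\mathrm{ftv}(\Gamma,P)}{\nabla^+t\,[\alpha,x.s]:P}
\end{array}$$

Each rule in this table also has a *dual*, obtained by exchanging $+$ with $-$, $\oplus$ with $\ominus$, $\land$ with $\lor$, $\to$ with $\ltimes$, and $\forall$ with $\exists$. Note that $\bigcirc^\pm$ are the only introductions of weak type.

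**Reduction.** The relation $\longrightarrow$ is the closure under arbitrary contexts of two groups of rules. The *$\beta$ rules* are the following, where all signs within a rule agree:

$$\begin{array}{ll}
(\bigcirc^\pm x.t)\bullet^\pm s\longrightarrow t\{x:=s\}
&\mathsf M^\pm(\mathsf N^\pm t)\longrightarrow t\\
\pi_i^\pm\langle t_1,t_2\rangle^\pm\longrightarrow t_i
&\delta^\pm(\mathsf{in}_i^\pm t)[x.s_1][x.s_2]\longrightarrow s_i\{x:=t\}\\
(\lambda^\pm x.t)\,@^\pm s\longrightarrow t\{x:=s\}
&\varrho^\pm(t;s)^\pm[x,y.u]\longrightarrow u\{x:=t\}\{y:=s\}\\
(\lambda^\pm\alpha.t)\,@^\pm A\longrightarrow t\{\alpha:=A\}\quad
&\nabla^\pm\langle A,t\rangle^\pm[\alpha,x.s]\longrightarrow s\{\alpha:=A\}\{x:=t\}.
\end{array}$$

For $t:A^\oplus$ and $s:A^\ominus$, let $t\bowtie_A s$ abbreviate $(t\bullet^+s)\mathbin{\#_A}(s\bullet^-t)$. The *absurdity rules* are:

$$\begin{array}{rcl}
\langle t_1,t_2\rangle^+\mathbin{\#_{A_1\land A_2}}\mathsf{in}_i^-s&\longrightarrow&t_i\bowtie_{A_i}s\\
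\mathsf{in}_i^+t\mathbin{\#_{A_1\lor A_2}}\langle s_1,s_2\rangle^-&\longrightarrow&t\bowtie_{A_i}s_i\\
(\lambda^+x.t)\mathbin{\#_{A\to B}}(s;u)^-&\longrightarrow&t\{x:=s\}\bowtie_Bu\\
(t;s)^+\mathbin{\#_{A\ltimes B}}(\lambda^-x.u)&\longrightarrow&s\bowtie_Bu\{x:=t\}\\
(\lambda^+\alpha.t)\mathbin{\#_{\forall\alpha.B}}\langle A,s\rangle^-&\longrightarrow&t\{\alpha:=A\}\bowtie_{B\{\alpha:=A\}}s\\
\langle A,t\rangle^+\mathbin{\#_{\exists\alpha.B}}(\lambda^-\alpha.s)&\longrightarrow&t\bowtie_{B\{\alpha:=A\}}s\{\alpha:=A\}\\
\mathsf N^+t\mathbin{\#_{\neg A}}\mathsf N^-s&\longrightarrow&s\bowtie_At.
\end{array}$$

The relation $\longrightarrow_\eta$ is the closure under contexts of
$$\bigcirc^\pm x.(t\bullet^\pm x)\longrightarrow_\eta t\qquad(x\notin\mathrm{fv}(t)).$$
We write $\Longrightarrow$ for the union of $\longrightarrow$ and $\longrightarrow_\eta$.

A *typed term* is a term whose subterms are labelled with their types in some fixed derivation. The labels determine the subscripts of $\#$. They do not restrict reduction:

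**Lemma 1 (Subject reduction).** *Every $\Longrightarrow$-step from the term underlying a typed term lifts to a step between typed terms, with the same context and type.*

*Proof.* By the usual inductions, derivations are closed under adding or removing unused hypotheses, under type substitution, and under substitution of a term for a variable of the same type. Each term former has just one typing rule, so the derivation of a redex can be inverted.

In a $\beta$ rule, inversion shows that the substituted terms have the types of the variables they replace, and that the contractum has the type of the redex. For quantifiers, the side conditions ensure that $\{\alpha:=A\}$ changes neither $\Gamma$ nor the result type of $\nabla^\pm$. In an absurdity rule, the two introductions force the subscript to have the displayed shape. Their premises show that the contractum $v\bowtie_Cw$ has $v:C^\oplus$ and $w:C^\ominus$, so it can be given any type. In the $\eta$ rule, $t$ has the type of the redex. $\square$

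From now on, all $\lambda^{\mathrm{PRK}}$ terms are typed terms.

## 3 A Translation into System F

In this section we encode the **weak types** in System F, extend the encoding to all types and terms, and prove that it **preserves typing** (Lemma 5).

**The target calculus.** We use System F in Curry style. Its terms $U,V,L$ are pure $\lambda$-terms, and its types are $\sigma,\tau,\rho::=X\mid\sigma\to\tau\mid\forall X.\sigma$. There are the simply typed rules for variables, abstraction and application, and two more:

- from $U:\sigma$ infer $U:\forall X.\sigma$, if $X$ is not free in the context;
- from $U:\forall X.\sigma$ infer $U:\sigma\{X:=\tau\}$.

**Theorem 2 (Girard [5]; see Appendix A).** *A $\lambda$-term typable in System F, in any context, has no infinite $\to_\beta$-reduction.*

We use the standard encodings of data [4, 6], where $Z$ is fresh:
$$\begin{array}{ll}
\mathbf 0=\forall Z.Z\\
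\sigma_1+\sigma_2=\forall Z.(\sigma_1\to Z)\to(\sigma_2\to Z)\to Z\quad&\mathsf{in}_iU=\lambda k_1k_2.\,k_iU\\
\Sigma\vec X.(\sigma,\tau)=\forall Z.(\forall\vec X.\,\sigma\to\tau\to Z)\to Z&\langle U,V\rangle=\lambda k.\,kUV\\
\sigma\times\tau=\Sigma\vec X.(\sigma,\tau)\text{ with }\vec X\text{ empty}&\pi_iU=U(\lambda x_1x_2.x_i).
\end{array}$$
They obey the usual typing rules. In particular, $\langle U,V\rangle:\Sigma\vec X.(\sigma,\tau)$ if $U:\sigma\{\vec X:=\vec\rho\}$ and $V:\tau\{\vec X:=\vec\rho\}$. If $U:\Sigma\vec X.(\sigma,\tau)$ and $x:\sigma,y:\tau\vdash L:\rho$, with $\vec X$ free neither in $\rho$ nor in the rest of the context, then $U(\lambda xy.L):\rho$. They compute as follows:
$$\langle U,V\rangle(\lambda xy.L)\to_\beta^+L\{x:=U,y:=V\},\qquad(\mathsf{in}_iU)(\lambda x.L_1)(\lambda x.L_2)\to_\beta^+L_i\{x:=U\}.\tag{1}$$

### 3.1 Weak Types without Recursion

Suppose that $\sigma$ and $\tau$ represent $A^+$ and $A^-$. To break the circularity, a weak proof treats the type $X$ of its opponent as abstract, and receives an extra argument that tells it how to call an opponent. Define
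$$\mathsf{Prf}(\sigma,\tau)=\forall X.\,\big(X\to(X\to\sigma)\to\tau\big)\to X\to\sigma$$
and the closed terms
$$\mathsf{wrap}=\lambda f\,d\,y.\ f\,(\lambda p.\ d\,y\,(p\,d)),\qquad\mathsf{call}=\lambda n\,g.\ n\,(\mathsf{wrap}\,(\lambda z.\,g\,z)).$$

**Lemma 3 (Weak types).** *Let $\mathbf p=\mathsf{Prf}(\sigma,\tau)$ and $\mathbf n=\mathbf p\to\tau$.*

1. *$\mathsf{wrap}:(\mathbf n\to\sigma)\to\mathbf p$.*
2. *If $U:\mathbf p$, then $U\,\mathsf{call}:\mathbf n\to\sigma$.*
3. *$\mathsf{wrap}\,(\lambda x.U)\ \mathsf{call}\ V\to_\beta^+U\{x:=\lambda p.\,V\,(\mathsf{wrap}\,(\lambda z.\,p\ \mathsf{call}\ z))\}$, with $p$ fresh.*

*Proof.* For item 1, take $X$ fresh and assume $f:\mathbf n\to\sigma$, $d:X\to(X\to\sigma)\to\tau$ and $y:X$. If $p:\mathbf p$, then $p\,d:X\to\sigma$, so $d\,y\,(p\,d):\tau$. Thus the argument of $f$ has type $\mathbf n$, and the body of $\mathsf{wrap}$ has type $\sigma$. Abstract $y$ and $d$, generalize $X$, and abstract $f$.

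For item 2, item 1 gives $\mathsf{call}:\mathbf n\to(\mathbf n\to\sigma)\to\tau$. Instantiate the type of $U$ with $X:=\mathbf n$.

For item 3, compute
$$\mathsf{wrap}\,(\lambda x.U)\ \mathsf{call}\ V\ \to_\beta^3\ (\lambda x.U)\big(\lambda p.\,\mathsf{call}\ V\,(p\ \mathsf{call})\big)\ \to_\beta^2\ (\lambda x.U)\big(\lambda p.\,V\,(\mathsf{wrap}\,(\lambda z.\,p\ \mathsf{call}\ z))\big)$$
and contract the head redex. $\square$

### 3.2 Types, Contradictions and Terms

**Translation of types.** To each type variable $\alpha$ we associate two type variables $X_\alpha^+,X_\alpha^-$ and a new term variable $c_\alpha$. Write $\vec X_\alpha$ for the pair $X^+_\alpha,X^-_\alpha$, and put
$$K_A=[\![A^+]\!]\to[\![A^-]\!]\to\mathbf 0,\qquad\text{so that}\qquad K_\alpha=X^+_\alpha\to X^-_\alpha\to\mathbf 0 .$$
The translation is defined by structural recursion on the pure type, treating the strong modes first, then $\oplus$, then $\ominus$:

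$$\begin{array}{ll}
[\![\alpha^+]\!]=X_\alpha^+&[\![\alpha^-]\!]=X_\alpha^-\\
{[\![(A\land B)^+]\!]}=[\![A^\oplus]\!]\times[\![B^\oplus]\!]&[\![(A\land B)^-]\!]=[\![A^\ominus]\!]+[\![B^\ominus]\!]\\
{[\![(A\lor B)^+]\!]}=[\![A^\oplus]\!]+[\![B^\oplus]\!]&[\![(A\lor B)^-]\!]=[\![A^\ominus]\!]\times[\![B^\ominus]\!]\\
{[\![(A\to B)^+]\!]}=[\![A^\oplus]\!]\to[\![B^\oplus]\!]&[\![(A\to B)^-]\!]=[\![A^\oplus]\!]\times[\![B^\ominus]\!]\\
{[\![(A\ltimes B)^+]\!]}=[\![A^\ominus]\!]\times[\![B^\oplus]\!]&[\![(A\ltimes B)^-]\!]=[\![A^\ominus]\!]\to[\![B^\ominus]\!]\\
{[\![(\neg A)^+]\!]}=[\![A^\ominus]\!]&[\![(\neg A)^-]\!]=[\![A^\oplus]\!]\\
{[\![(\forall\alpha.B)^+]\!]}=\forall\vec X_\alpha.(K_\alpha\to[\![B^\oplus]\!])\quad&[\![(\forall\alpha.B)^-]\!]=\Sigma\vec X_\alpha.(K_\alpha,[\![B^\ominus]\!])\\
{[\![(\exists\alpha.B)^+]\!]}=\Sigma\vec X_\alpha.(K_\alpha,[\![B^\oplus]\!])&[\![(\exists\alpha.B)^-]\!]=\forall\vec X_\alpha.(K_\alpha\to[\![B^\ominus]\!])\\
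{[\![A^\oplus]\!]}=\mathsf{Prf}([\![A^+]\!],[\![A^-]\!])&[\![A^\ominus]\!]=[\![A^\oplus]\!]\to[\![A^-]\!].
\end{array}$$

**Translation of contradictions.** We extend the variables $c_\alpha$ to a $\lambda$-term $c_A$ for every pure type $A$, by transcribing the absurdity rules. For $\lambda$-terms $U,V$, let
$$U\bowtie_AV=c_A\,(U\ \mathsf{call}\ V)\,(V\,U).$$
By recursion on the type, define

$$\begin{array}{rcl}
c_{A_1\land A_2}&=&\lambda p\,n.\ n\,(\lambda y.\,(\pi_1p)\bowtie_{A_1}y)\,(\lambda y.\,(\pi_2p)\bowtie_{A_2}y)\\
c_{A_1\lor A_2}&=&\lambda p\,n.\ p\,(\lambda y.\,y\bowtie_{A_1}(\pi_1n))\,(\lambda y.\,y\bowtie_{A_2}(\pi_2n))\\
c_{A\to B}&=&\lambda p\,n.\ n\,(\lambda x\,y.\,(p\,x)\bowtie_By)\\
c_{A\ltimes B}&=&\lambda p\,n.\ p\,(\lambda x\,y.\,y\bowtie_B(n\,x))\\
c_{\forall\alpha.B}&=&\lambda p\,n.\ n\,(\lambda c_\alpha\,y.\,(p\,c_\alpha)\bowtie_By)\\
c_{\exists\alpha.B}&=&\lambda p\,n.\ p\,(\lambda c_\alpha\,y.\,y\bowtie_B(n\,c_\alpha))\\
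c_{\neg A}&=&\lambda p\,n.\ n\bowtie_Ap.
\end{array}$$

In the quantifier clauses, $\lambda c_\alpha$ also binds the occurrences of $c_\alpha$ in $c_B$.

**Translation of terms.** The $\lambda$-term $t^*$ is defined by

$$\begin{array}{ll}
x^*=x&(t\mathbin{\#_A}s)^*=c_A\,t^*s^*\\
(\bigcirc^+x.t)^*=\mathsf{wrap}\,(\lambda x.t^*)\quad&(t\bullet^+s)^*=t^*\,\mathsf{call}\ s^*\\
(\bigcirc^-x.t)^*=\lambda x.t^*&(t\bullet^-s)^*=t^*s^*\\
(\langle t,s\rangle^\pm)^*=\langle t^*,s^*\rangle&(\pi_i^\pm t)^*=\pi_it^*\\
(\mathsf{in}_i^\pm t)^*=\mathsf{in}_it^*&(\delta^\pm t\,[x.s_1][x.s_2])^*=t^*(\lambda x.s_1^*)(\lambda x.s_2^*)\\
(\lambda^\pm x.t)^*=\lambda x.t^*&(t\,@^\pm s)^*=t^*s^*\\
((t;s)^\pm)^*=\langle t^*,s^*\rangle&(\varrho^\pm t\,[x,y.s])^*=t^*(\lambda x\,y.s^*)\\
(\mathsf N^\pm t)^*=t^*&(\mathsf M^\pm t)^*=(\lambda z.z)\,t^*\\
(\lambda^\pm\alpha.t)^*=\lambda c_\alpha.t^*&(t\,@^\pm A)^*=t^*c_A\\
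(\langle A,t\rangle^\pm)^*=\langle c_A,t^*\rangle&(\nabla^\pm t\,[\alpha,x.s])^*=t^*(\lambda c_\alpha\,x.s^*).
\end{array}$$

The two uses of $\bowtie$ agree: $(t\bowtie_As)^*=t^*\bowtie_As^*$.

**Lemma 4 (Substitution).**

1. $[\![P\{\alpha:=A\}]\!]=[\![P]\!]\{X^+_\alpha:=[\![A^+]\!],\,X^-_\alpha:=[\![A^-]\!]\}$.
2. $c_{B\{\alpha:=A\}}=c_B\{c_\alpha:=c_A\}$.
3. $(t\{\alpha:=A\})^*=t^*\{c_\alpha:=c_A\}$ *and* $(t\{x:=s\})^*=t^*\{x:=s^*\}$.

*Proof.* Each item follows by induction along the corresponding definition. The variable cases hold by definition, and every other clause is a fixed expression in the translations of the components. Bound variables can be chosen to avoid capture on both sides, because $X^\pm_\beta$ or $c_\beta$ is free in a translation only if $\beta$ is free in the type or typed term being translated. Item 3 uses item 2 in the three clauses that contain a term $c_A$. $\square$

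**Lemma 5 (Typing).** *Let the context declare $c_\beta:K_\beta$ for each type variable $\beta$ free in the type or typed term under consideration. Then:*

1. *$c_A:K_A$.*
2. *If $\Gamma\vdash t:P$, then $t^*:[\![P]\!]$ under the further declarations $x:[\![Q]\!]$ for $(x:Q)\in\Gamma$.*

*Proof.* Item 1 is by induction on $A$, and holds by assumption for a variable. Suppose that $c_B:K_B$, $U:[\![B^\oplus]\!]$ and $V:[\![B^\ominus]\!]$. Then $U\,\mathsf{call}\,V:[\![B^+]\!]$ by Lemma 3(2), and $VU:[\![B^-]\!]$, so $U\bowtie_BV:\mathbf 0$. It therefore suffices to check the operands of each $\bowtie$, given $p:[\![A^+]\!]$ and $n:[\![A^-]\!]$.

- For $A_1\land A_2$, we have $\pi_ip:[\![A_i^\oplus]\!]$, and the $i$-th branch of the sum $n$ binds $y:[\![A_i^\ominus]\!]$.
- For $C\to B$, the pair $n$ provides $x:[\![C^\oplus]\!]$ and $y:[\![B^\ominus]\!]$, and $p\,x:[\![B^\oplus]\!]$.
- For $\forall\alpha.B$, opening $n$ provides $c_\alpha:K_\alpha$, as the induction hypothesis for $B$ requires, and $y:[\![B^\ominus]\!]$. Instantiating $p$ at $\vec X_\alpha$ gives $p\,c_\alpha:[\![B^\oplus]\!]$. The variables $\vec X_\alpha$ are free neither in the outer context nor in $\mathbf 0$.
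- For $\lor$, $\ltimes$ and $\exists$, exchange $p$ with $n$ and $\oplus$ with $\ominus$ in the three cases above.
- For $\neg B$, we have $n:[\![B^\oplus]\!]$ and $p:[\![B^\ominus]\!]$.

Item 2 is by induction on the derivation.

- *Absurdity.* By item 1, $c_At^*s^*$ has type $\mathbf 0$, which instantiates to $[\![P]\!]$.
- *The rules for $\bigcirc^+$ and $\bullet^+$.* These are Lemma 3(1) and 3(2).
- *The rules for $\lambda^\pm\alpha$ and $\nabla^\pm$.* The translation discharges $c_\alpha:K_\alpha$. By the side condition on $\alpha$, the variables $\vec X_\alpha$ are not free in the outer context, nor in the result type in the case of $\nabla^\pm$. So generalization, respectively elimination of $\Sigma$, applies.
- *The rules for $t\,@^\pm A$ and $\langle A,t\rangle^\pm$.* Use instantiation, respectively introduction of $\Sigma$, with $\vec X_\alpha:=[\![A^+]\!],[\![A^-]\!]$. This turns $K_\alpha$ into $K_A$, the type of $c_A$. By Lemma 4(1), it turns $[\![B^\oplus]\!]$ into $[\![B^\oplus\{\alpha:=A\}]\!]$, and likewise for $\ominus$.
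- *Negation.* The types of premise and conclusion have the same translation.

Each remaining rule becomes the ordinary rule for a variable, a function, a product or a sum. $\square$

## 4 Normalization of Second-Order $\lambda^{\mathrm{PRK}}$

In this section we show that the translation **simulates reduction up to $\eta$-expansion** and that $\eta$ steps can be **postponed**. Together these facts give **strong normalization**.

**Lemma 6 (Simulation).** *If $v\longrightarrow w$, then there is a typed term $w'$ such that $v^*\to_\beta^+(w')^*$ and $w'\longrightarrow_\eta^*w$.*

*Proof.* Each clause of the translation contains the translation of each immediate subterm exactly once. So it suffices to treat a step at the root, producing a term $w'$ with the same context and type as $w$.

*The $\beta$ rule for weak proofs.* Let $v=(\bigcirc^+x.t)\bullet^+s$ with $s:A^\ominus$. For fresh $p:A^\oplus$ and $z:A^\ominus$, put
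$$\hat s=\bigcirc^-p.\big(s\bullet^-\bigcirc^+z.(p\bullet^+z)\big).$$
Then $\hat s:A^\ominus$, and $\hat s$ reduces to $s$ in two $\eta$ steps. Its translation is
$$\hat s^{\,*}=\lambda p.\,s^*(\mathsf{wrap}\,(\lambda z.\,p\ \mathsf{call}\ z)),$$
which is exactly the term substituted in Lemma 3(3). Hence $v^*\to_\beta^+(t\{x:=\hat s\})^*$, and we take $w'=t\{x:=\hat s\}$.

In all other cases we take $w'=w$.

*The other $\beta$ rules.* Here $v^*$ is either a $\beta$-redex or a left-hand side of (1). Reducing it gives $w^*$, by Lemma 4(3).

*The absurdity rules.* Unfolding $c$ and using (1), we obtain

$$\begin{array}{lll}
c_{A_1\land A_2}\langle t_1^*,t_2^*\rangle(\mathsf{in}_is^*)&\to_\beta^+(\pi_i\langle t_1^*,t_2^*\rangle)\bowtie_{A_i}s^*&\to_\beta^+t_i^*\bowtie_{A_i}s^*\\
c_{A_1\lor A_2}(\mathsf{in}_it^*)\langle s_1^*,s_2^*\rangle&\to_\beta^+t^*\bowtie_{A_i}(\pi_i\langle s_1^*,s_2^*\rangle)&\to_\beta^+t^*\bowtie_{A_i}s_i^*\\
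c_{A\to B}(\lambda x.t^*)\langle s^*,u^*\rangle&\to_\beta^+((\lambda x.t^*)s^*)\bowtie_Bu^*&\to_\beta^+t^*\{x:=s^*\}\bowtie_Bu^*\\
c_{A\ltimes B}\langle t^*,s^*\rangle(\lambda x.u^*)&\to_\beta^+s^*\bowtie_B((\lambda x.u^*)t^*)&\to_\beta^+s^*\bowtie_Bu^*\{x:=t^*\}\\
c_{\forall\alpha.B}(\lambda c_\alpha.t^*)\langle c_A,s^*\rangle&\to_\beta^+((\lambda c_\alpha.t^*)c_A)\bowtie_{B'}s^*&\to_\beta^+t^*\{c_\alpha:=c_A\}\bowtie_{B'}s^*\\
c_{\exists\alpha.B}\langle c_A,t^*\rangle(\lambda c_\alpha.s^*)&\to_\beta^+t^*\bowtie_{B'}((\lambda c_\alpha.s^*)c_A)&\to_\beta^+t^*\bowtie_{B'}s^*\{c_\alpha:=c_A\}\\
c_{\neg A}\,t^*s^*&\to_\beta^+s^*\bowtie_At^*.
\end{array}$$

Here $B'=B\{\alpha:=A\}$: opening the pair substitutes $c_A$ for $c_\alpha$ in $c_B$, which gives $c_{B'}$ by Lemma 4(2). By Lemma 4(3), each line ends in $w^*$. $\square$

Say that a typed term *diverges* if it has an infinite $\Longrightarrow$-reduction.

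**Lemma 7 (Postponement).**

1. *If $t\longrightarrow_\eta s\longrightarrow u$, then $t\longrightarrow t'\Longrightarrow^*u$ for some $t'$.*
2. *If $t$ diverges, then $t\longrightarrow t'$ for some divergent $t'$.*

*Proof.* For item 1, let the $\eta$ step replace $e=\bigcirc^\pm x.(r\bullet^\pm x)$ by $r$, and let $\ell$ be the redex contracted in $s$. There are four possible positions of $r$ relative to $\ell$.

- *They are disjoint.* The two steps commute.
- *The redex $\ell$ is a subterm of $r$, possibly $r$ itself.* Say that the step is $r\longrightarrow r'$. Reduction creates no free variables, so $e\longrightarrow\bigcirc^\pm x.(r'\bullet^\pm x)\longrightarrow_\eta r'$.
- *The term $r$ lies within a subterm of $\ell$ matched by a term metavariable of the rule.* No such metavariable occurs twice in a left-hand side, so the same rule applies at the same position in $t$. The result $\eta$-reduces to $u$ in zero or more steps, since $\longrightarrow_\eta^*$ is compatible with contexts and substitutions.
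- *The term $r$ is an introduction displayed in the left-hand side of the rule.* Since $r$ has the weak type of $e$, it is of the form $\bigcirc^\pm y.r_0$, with the sign of $e$. Then $e\longrightarrow\bigcirc^\pm x.r_0\{y:=x\}=r$ by a $\beta$ rule, so we can take $t'=s$.

Item 2 is by induction on the size of $t$. Consider the first step of an infinite reduction from $t$. If it is a $\longrightarrow$ step, we are done. Otherwise $t\longrightarrow_\eta s$, where $s$ is smaller and diverges. The induction hypothesis gives $s\longrightarrow u$ with $u$ divergent. Item 1 gives $t\longrightarrow t'\Longrightarrow^*u$, so $t'$ diverges. $\square$

**Theorem 8 (Strong normalization).** *If $\Gamma\vdash t:P$ in second-order $\lambda^{\mathrm{PRK}}$, then every reduction sequence from $t$ is finite, with or without the $\eta$ rule.*

*Proof.* Suppose otherwise, and fix a derivation for $t_0=t$. By Lemma 1, $t_0$ diverges as a typed term.

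Given a divergent $t_k$, Lemma 7 provides a step $t_k\longrightarrow w$ with $w$ divergent. Lemma 6 then provides $t_{k+1}$ such that $t_k^*\to_\beta^+t_{k+1}^*$ and $t_{k+1}\longrightarrow_\eta^*w$. Since $t_{k+1}$ reduces to $w$, it also diverges. Iterating, we obtain an infinite reduction
$$t_0^*\to_\beta^+t_1^*\to_\beta^+t_2^*\to_\beta^+\cdots$$
But $t_0^*$ is typable in System F by Lemma 5. This contradicts Theorem 2. $\square$

## 5 Conclusion

We have derived **strong normalization** of second-order $\lambda^{\mathrm{PRK}}$ from that of System F using only structural inductions and explicit reductions.

The proof in [2] introduces an untyped copy of the calculus, a complete lattice of candidates with seven operations, matching least and greatest fixed points, an orthogonality lemma, and twelve adequacy lemmas. None of these is needed here. The only reducibility argument that remains is the classical one for $\to$ and $\forall$ on pure $\lambda$-terms, which involves neither weak types nor absurdity. The $\eta$ rule, whose treatment is only indicated in a footnote of [2], is covered by the same proof.

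**Related work.** The closest work is that of Barenbaum and Freund. Our treatment of the propositional connectives, including the type-indexed terms that implement absurdity, follows their translation [1] into Mendler's system with recursive types [10]. The triple $X_\alpha^+,X_\alpha^-,c_\alpha$ is a syntactic counterpart of the orthogonal pairs of candidates in [2]. Passing $c_\alpha$ along with a type is the dictionary-passing technique of Wadler and Blott [14]. Postponement of $\eta$ is standard, and is used for the propositional calculus in [1, Theorem 37].

The equations for weak types are those of hyperfunctions [7]. The type $\mathsf{Prf}$ is a variation on the impredicative encoding of inductive types [4, 13], whose destructor is known to rebuild recursive components instead of returning them unchanged. Its abstract type $X$ is in the style of Mendler [10], and the way $d$ is handed on resembles Parigot's recursor for Scott numerals (see [8]). Spławski and Urzyczyn [11] showed that positive recursive types with an exact fold/unfold rule cannot in general be defined in System F by $\beta$-reduction. What we add is the observation that, for $\lambda^{\mathrm{PRK}}$, the rebuilt component is the translation of an $\eta$-expansion, so that an exact encoding is unnecessary.

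Li and Ramsay [9] prove strong normalization for a higher-order calculus of proofs and refutations by translation into $\lambda$HOL. Their calculus is based on constructive bilateral logic with strong negation, where the recursion between weak types does not arise.

**Future work.** It would be interesting to know whether the same translation, with System F$_\omega$ as its target, proves normalization for a higher-order version of $\lambda^{\mathrm{PRK}}$.

## References

1. P. Barenbaum and T. Freund. A constructive logic with classical proofs and refutations. *LICS 2021*. Extended version: arXiv:2104.04589.
2. P. Barenbaum and T. Freund. Proofs and refutations for intuitionistic and second-order logic. *CSL 2023*, LIPIcs 252, 9:1–9:18. Extended version: arXiv:2210.07274.
3. H. Barendregt. Lambda calculi with types. In *Handbook of Logic in Computer Science*, vol. 2. Oxford University Press, 1992.
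4. C. Böhm and A. Berarducci. Automatic synthesis of typed Λ-programs on term algebras. *Theoretical Computer Science* 39:135–154, 1985.
5. J.-Y. Girard. *Interprétation fonctionnelle et élimination des coupures de l'arithmétique d'ordre supérieur*. Thesis, Université Paris VII, 1972.
6. J.-Y. Girard, Y. Lafont and P. Taylor. *Proofs and Types*. Cambridge University Press, 1989.
7. S. Krstić, J. Launchbury and D. Pavlović. Categories of processes enriched in final coalgebras. *FoSSaCS 2001*.
8. R. Lepigre and C. Raffalli. Practical subtyping for System F with sized (co-)induction. arXiv:1604.01990.
9. C. M. Li and S. Ramsay. A logical interpretation of two-sided type systems. arXiv:2607.14325, 2026.
10. N. P. Mendler. Inductive types and type constraints in the second-order lambda calculus. *Annals of Pure and Applied Logic* 51:159–172, 1991.
11. Z. Spławski and P. Urzyczyn. Type fixpoints: iteration vs. recursion. *ICFP 1999*.
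12. W. W. Tait. A realizability interpretation of the theory of species. In *Logic Colloquium*, Lecture Notes in Mathematics 453. Springer, 1975.
13. P. Wadler. Recursive types for free! Manuscript, 1990.
14. P. Wadler and S. Blott. How to make ad-hoc polymorphism less ad hoc. *POPL 1989*.

## A Strong Normalization of System F

For completeness we reproduce the standard proof of Theorem 2, due to Girard and Tait [5, 12] (see also [3]).

Let $\mathsf{SN}$ be the set of strongly normalizing $\lambda$-terms. A set $S\subseteq\mathsf{SN}$ is *saturated* if:

- **(S1)** $x\,\vec L\in S$ whenever all the terms $\vec L$ are in $\mathsf{SN}$;
- **(S2)** $(\lambda x.U)\,V\vec L\in S$ whenever $V\in\mathsf{SN}$ and $U\{x:=V\}\,\vec L\in S$.

The set $\mathsf{SN}$ is saturated. Condition (S1) is clear. In (S2), the terms $U,V,\vec L$ are all in $\mathsf{SN}$, so an infinite reduction would eventually contract the head redex. It would then reach a reduct of $U\{x:=V\}\,\vec L$, which is in $\mathsf{SN}$.

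If $S$ and $T$ are saturated, so is $S\to T=\{U\mid UV\in T\text{ for all }V\in S\}$. It is contained in $\mathsf{SN}$ because $S$ contains a variable. Conditions (S1) and (S2) follow from those for $T$ by appending one argument. The intersection of a non-empty family of saturated sets is also saturated.

For a map $\xi$ from type variables to saturated sets, define the saturated sets
$$|X|_\xi=\xi(X),\qquad|\sigma\to\tau|_\xi=|\sigma|_\xi\to|\tau|_\xi,\qquad|\forall X.\sigma|_\xi=\bigcap_{S\text{ saturated}}|\sigma|_{\xi[X:=S]}.$$
By induction on $\sigma$, the set $|\sigma|_\xi$ depends only on the values of $\xi$ at the free variables of $\sigma$, and
$$|\sigma\{X:=\tau\}|_\xi=|\sigma|_{\xi[X:=|\tau|_\xi]}.\tag{2}$$

Suppose that $x_1:\sigma_1,\dots,x_n:\sigma_n\vdash U:\tau$. We claim that $U\{\vec x:=\vec V\}\in|\tau|_\xi$ for every $\xi$ and all $V_i\in|\sigma_i|_\xi$. The proof is by induction on the derivation. Variables and applications are immediate, and abstractions follow from (S2). For generalization, apply the induction hypothesis to each $\xi[X:=S]$, which leaves the sets $|\sigma_i|_\xi$ unchanged. Instantiation follows from (2).

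Finally, let $\xi$ be constantly $\mathsf{SN}$ and take $V_i=x_i$, as (S1) allows. Then $U\in|\tau|_\xi\subseteq\mathsf{SN}$. $\square$
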